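\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\W}{W_{\geq -1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
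\DeclareMathOperator{\Kdim}{Kdim}

\title[Enveloping algebras of PI Lie algebras]{Enveloping algebras of infinite-dimensional Lie algebras with a polynomial identity are not noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The Sierra--Walton conjecture predicts that only finite-dimensional Lie algebras have noetherian universal enveloping algebras. We prove the conjecture, over any field of characteristic zero, for every Lie algebra which satisfies a polynomial identity. No grading, growth condition or geometric realisation is assumed.

    One ingredient is an obstruction to noetherianity coming from Lie subalgebras defined over an extension of the base field. For the Lie algebra of vector fields on the affine line, it reduces the theorem of Sierra and Walton to a short computation.

    We also restrict the possible counterexamples to the full conjecture. For instance, if an infinite-dimensional simple complex Lie algebra has a noetherian enveloping algebra, then every nonzero Poisson ideal of its symmetric algebra contains a power of the augmentation ideal.
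\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\kk$ denotes a field of characteristic zero. Tensor products and dimensions are over $\kk$ unless another field is indicated. Since an enveloping algebra is isomorphic to its opposite ring, we simply call it \emph{noetherian}, without specifying a side.

The subject of this paper is the following conjecture, which goes back to a question in the 1974 book of Amayo and Stewart \cite{AmayoStewart}.

\begin{conj}[{\cite[Conjecture 0.1]{SierraWalton}}]\label{conj:SW}
    If $\g$ is a Lie algebra such that $U(\g)$ is noetherian, then $\g$ is finite-dimensional.
\end{conj}

Sierra and Walton settled the case of the Witt algebra in \cite{SierraWalton}, and later work in characteristic zero has gone in two directions. The first concerns Lie algebras of derivations. Buzaglo proved the conjecture for Krichever--Novikov algebras \cite{Buzaglo}, Bell and Buzaglo for subalgebras of $\W = \Der(\kk[t])$ and for the derivation algebras of various associative algebras \cite{BellBuzaglo1,BellBuzaglo2}, and Buzaglo and Ingalls for all Lie algebras of vector fields on smooth affine curves \cite{BuzagloIngalls}. The second concerns $\ZZ^n$-graded Lie algebras with finite-dimensional components. Andruskiewitsch and Mathieu treated the simple ones \cite{AndruskiewitschMathieu}, and Mathieu the perfect ones \cite{Mathieu}. For work in positive characteristic, see \cite{SummerfieldTopley}.

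Each of these results starts from a concrete realisation or a grading. We replace such assumptions by an identity. Recall that $\g$ \emph{satisfies a polynomial identity}, or is \emph{PI}, if some nonzero element of a free Lie algebra vanishes under all substitutions from $\g$. Our main result says that Conjecture \ref{conj:SW} is true in every proper variety of Lie algebras.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro main}
    Let $\g$ be a Lie algebra over $\kk$ which satisfies a polynomial identity. Then $U(\g)$ is noetherian if and only if $\g$ is finite-dimensional.
\end{thm}

The class of PI Lie algebras contains the solvable Lie algebras, the current algebras, and the Lie algebras of algebraic or formal vector fields in any finite number of variables. It is closed under subalgebras, quotients and extensions. Theorem \ref{thm:intro main} therefore contains the results on vector fields on curves mentioned above, and our proof does not use them.

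Mathieu has reduced Conjecture \ref{conj:SW} to three kinds of just infinite Lie algebras: simple, residually nilpotent, and perfect residually semisimple \cite{Mathieu}. Those of the third kind satisfy no identity, by his work. Theorem \ref{thm:intro main} shows that this must also be true of a counterexample of either of the first two kinds, which are the kinds to which the Witt algebra and its positive part belong.

Our source of non-noetherian modules is the following result, proved in Section \ref{sec:extension}.

\begin{prop}[Proposition \ref{prop:obstruction}]\label{prop:intro obstruction}
    Suppose that $U(\g)$ is noetherian. Let $K$ be a field extension of $\kk$, let $\mf{m}$ be a $K$-subalgebra of $K \otimes \g$, and let $M$ be a finite-dimensional $\kk$-subspace of $K$. Then the image of $\mf{m} \cap (M \otimes \g)$ in $\mf{m}/[\mf{m},\mf{m}]$ is finite-dimensional over $\kk$.
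\end{prop}

The important point is that the dimension is taken over $\kk$ rather than $K$. When $\g = \W$, the conclusion fails for the subalgebra of vector fields which vanish at the generic point of the line. In Section \ref{sec:fields} we develop this example into a statement about Lie algebras acting on arbitrary fields.

An abstract Lie algebra does not come with a generic point, so the main task is to construct one. In Section \ref{sec:just infinite} we reduce to the case where $\g$ is just infinite, and in Section \ref{sec:PI} we study the tensors $\sum a_i \otimes b_i \in \g \otimes \g$ such that
$$\sum_i [a_i,[x_1,[x_2,\ldots,[x_j,b_i]\ldots]]] = 0 \quad \text{for all } j \leq N \text{ and } x_1,\ldots,x_j \in \g.$$
For vector fields, any tensor which vanishes to high order on the diagonal has this property. A count of multilinear operations shows that a polynomial identity forces such tensors to exist for every $N$. From them we obtain a prime Poisson ideal of the symmetric algebra $S(\g)$, and the residue field at this prime is the field $K$ that we need.

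We do not prove Conjecture \ref{conj:SW} for Lie algebras without an identity. However, in Section \ref{sec:general} we show that the Poisson ideals of a counterexample are very restricted.

\begin{thm}[Theorem \ref{thm:general}]\label{thm:intro general}
    Suppose that $\kk$ is uncountable and algebraically closed. Let $\g$ be a just infinite Lie algebra such that $U(\g)$ is noetherian. Then every nonzero Poisson ideal of $S(\g)$ contains $S^n(\mf{n})$ for some nonzero ideal $\mf{n}$ of $\g$ and all large $n$.
\end{thm}

\section{Subalgebras defined over an extension field}\label{sec:extension}

We fix some notation for the whole paper.

\begin{ntt}
    When the Lie algebra $\g$ is understood, we write $U = U(\g)$, and let $U_n$ be the span of the products of at most $n$ elements of $\g$. Thus $\gr U = S(\g)$. For a field extension $K$ of $\kk$, we write $\g_K = K \otimes \g$ and identify $\g$ with $1 \otimes \g$. The adjoint action of $u \in U$ on $y \in \g$ is denoted by $u \cdot y$, and is extended $K$-linearly to $\g_K$.
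\end{ntt}

In this section we prove the obstruction on which everything else rests. Note that it places no finiteness condition on $K$.

\begin{prop}\label{prop:obstruction}
    Suppose that $U(\g)$ is noetherian. Let $K$ be a field extension of $\kk$, let $\mf{m}$ be a $K$-subalgebra of $\g_K$, and let $M$ be a finite-dimensional $\kk$-subspace of $K$. Then the image of $\mf{m} \cap (M \otimes \g)$ in $\mf{m}/[\mf{m},\mf{m}]$ is finite-dimensional over $\kk$.
\end{prop}
\begin{proof}
    Let $\widetilde{U} = K \otimes U$ and $B \subseteq \widetilde{U}$ be the enveloping algebras over $K$ of $\g_K$ and $\mf{m}$, respectively. Let $\varepsilon \colon \widetilde{U} \to K$ be the augmentation, and let $B_+ = B\mf{m}$. By the Poincar\'e--Birkhoff--Witt theorem, $\widetilde{U}$ is a free right $B$-module, so $\widetilde{U}\mf{m} \cong \widetilde{U} \otimes_B B_+$. Applying $\varepsilon$ to the first factor gives a map
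    $$\lambda \colon \widetilde{U}\mf{m} \to K \otimes_B B_+ = B_+/B_+^2 \cong \mf{m}/[\mf{m},\mf{m}].$$
    It restricts to the natural projection on $\mf{m}$, and satisfies $\lambda(uw) = \varepsilon(u)\lambda(w)$ for all $u \in \widetilde{U}$ and $w \in \widetilde{U}\mf{m}$.

    Now $E = \widetilde{U}\mf{m} \cap (M \otimes U)$ is a left $U$-submodule of $M \otimes U$, which is free of finite rank over $U$. Hence $E = Uw_1 + \ldots + Uw_s$ for some $w_i \in E$. Since $\varepsilon(U) = \kk$, we get
    $$\lambda(E) = \kk\lambda(w_1) + \ldots + \kk\lambda(w_s).$$
    The result follows, because $E$ contains $\mf{m} \cap (M \otimes \g)$.
\end{proof}

\begin{ex}\label{ex:Witt}
    Let $\g = \W = \kk[t]\del$, let $K = \kk(s)$, and let $\mf{m} = (t - s)K[t]\del$. The map $f\del \mapsto f'(s)$ vanishes on $[\mf{m},\mf{m}]$. If $M = \kk + \kk s$, then the elements $(t - s)t^n\del$ lie in $\mf{m} \cap (M \otimes \g)$, and their images $s^n$ are linearly independent over $\kk$. Therefore $U(\W)$ is not noetherian, as was first shown in \cite{SierraWalton}.
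\end{ex}

We will also use the following standard facts, often without comment.

\begin{lem}\label{lem:standard}
    Suppose that $U(\g)$ is noetherian.
    \begin{enumerate}
        \item Subalgebras and quotients of $\g$ have noetherian enveloping algebras.
        \item The subalgebras of $\g$ satisfy the ascending chain condition. In particular, every subalgebra $\h$ is finitely generated, and $\h/[\h,\h]$ is finite-dimensional.
        \item If $K$ is a finitely generated field extension of $\kk$, then the enveloping algebra $K \otimes U$ of $\g_K$ is noetherian.
    \end{enumerate}
\end{lem}
\begin{proof}
    If $\h$ is a subalgebra of $\g$, then $U$ is free over $U(\h)$ and $U\h \cap \g = \h$. This gives (2) and the statement about subalgebras in (1) (cf.\ \cite[Lemma 1.7]{SierraWalton}). The statement about quotients is clear. Part (3) follows from Hilbert's basis theorem by central localisation.
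\end{proof}

\section{Lie algebras acting on fields}\label{sec:fields}

In this section, $K$ is a field extension of $\kk$ on which $\g$ acts by $\kk$-derivations. We write $u(f)$ for the resulting action of $u \in U$ on $f \in K$. We also fix a homomorphism of $\g$-modules $\chi \colon \g \to K$, so that
\begin{equation}\label{eq:equivariant}
    \chi(u \cdot y) = u(\chi(y)) \quad \text{for all } u \in U \text{ and } y \in \g,
\end{equation}
and we extend $\chi$ to a $K$-linear map $\g_K \to K$.

\begin{dfn}\label{dfn:F}
    For $j \in \NN$, define a $K$-subspace of $\g_K$ by
    $$F_j = \{\xi \in \g_K \mid \chi(u \cdot \xi) = 0 \text{ for all } u \in U_j\},$$
    and let $F_\infty = \bigcap_j F_j$.
\end{dfn}

The subspaces $F_j$ play the role of the filtration of $K[t]\del$ by order of vanishing at $s$ in Example \ref{ex:Witt}. Since $[\g_K,F_{j+1}] \subseteq F_j$, the intersection $F_\infty$ is an ideal of $\g_K$. Our aim is the following result.

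\begin{thm}\label{thm:fields}
    Suppose that $U(\g)$ is noetherian, and let $\eta \in F_3$. Then the subspace $\{x \in \g \mid [x,\eta] \in F_\infty\}$ has finite codimension in $\g$.
\end{thm}

We need two properties of the filtration. The first allows us to apply Proposition \ref{prop:obstruction} to each step, and the second, which is a version of the Wronskian criterion, says that only finitely many steps matter.

\begin{lem}\label{lem:filtration}
    The following hold.
    \begin{enumerate}
        \item If $j \geq 2$, then $[F_j,F_j] \subseteq F_{j+1}$.
        \item If $M$ is a $\kk$-subspace of $K$ of finite dimension $r$, then $F_r \cap (M \otimes \g) \subseteq F_\infty$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (1) Let $\xi,\eta \in F_j$, and let $u$ be a product of $n \leq j + 1$ elements of $\g$. By the Leibniz rule, $u \cdot [\xi,\eta]$ is a sum of terms $[u' \cdot \xi, u'' \cdot \eta]$, where the lengths of the products $u'$ and $u''$ add up to $n$. As $n \leq 2j - 1$, one of these lengths is at most $j - 1$. Thus each term lies in $[\g_K,F_1] \subseteq F_0 = \ker \chi$.

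    (2) Let $\xi = \sum_{i = 1}^r f_i \otimes b_i \in F_r$, where $f_i \in M$ and $b_i \in \g$. Put
    $$w = (\chi(b_1),\ldots,\chi(b_r)) \in K^r,$$
    let $U$ act on $K^r$ coordinatewise, and let $V_j$ be the $K$-span of $\{u(w) \mid u \in U_j\}$. By \eqref{eq:equivariant}, we have $\xi \in F_j$ if and only if $(f_1,\ldots,f_r)$ is orthogonal to $V_j$ for the standard bilinear form on $K^r$.

    For dimension reasons, $V_j = V_{j+1}$ for some $j \leq r$. Since $\g$ acts by derivations, this $V_j$ is stable under $\g$. Hence $V_n = V_r$ for all $n \geq r$, and so $\xi \in F_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
    Choose a subspace $M \subseteq K$ of finite dimension such that $\eta \in M \otimes \g$, and let $X_j = F_j \cap (M \otimes \g)$. For $j \geq 2$, Lemma \ref{lem:filtration}(1) shows that $F_j$ is a $K$-subalgebra of $\g_K$ and that $F_j/F_{j+1}$ is a quotient of $F_j/[F_j,F_j]$. By Proposition \ref{prop:obstruction}, the space $X_j/X_{j+1}$ is finite-dimensional over $\kk$. It now follows from Lemma \ref{lem:filtration}(2) that $X_2 \cap F_\infty$ has finite codimension in $X_2$. Since $x \mapsto [x,\eta]$ is a $\kk$-linear map from $\g$ to $X_2$, the theorem is proved.
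\end{proof}

\section{Just infinite Lie algebras}\label{sec:just infinite}

We now show that a counterexample to Conjecture \ref{conj:SW} can be assumed to be just infinite in a strong sense, and collect the properties of such a counterexample that we need.

\subsection{Reduction to the just infinite case}

\begin{dfn}
    A Lie algebra $\g$ is \emph{just infinite} if it is infinite-dimensional and each of its nonzero ideals has finite codimension. It is \emph{absolutely just infinite} if $\g_{\kk'}$ is just infinite over $\kk'$ for every finite extension $\kk'$ of $\kk$.
\end{dfn}

\begin{lem}\label{lem:reduction}
    Let $\g$ be an infinite-dimensional Lie algebra such that $U(\g)$ is noetherian. Then, for some finite extension $\kk'$ of $\kk$, the Lie algebra $\g_{\kk'}$ has a quotient which is absolutely just infinite over $\kk'$.
\end{lem}
\begin{proof}
    Consider the infinite-dimensional quotients $\h$ of $\g_{\kk'}$, where $\kk'$ varies over the finite extensions of $\kk$. Each $U(\h)$ is noetherian, so it has a left Krull dimension, which is an ordinal \cite[Chapter 6]{McConnellRobson}. Choose $\kk'$ and $\h$ for which this ordinal is least.

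    Let $\kk''$ be a finite extension of $\kk'$, let $\h'' = \kk'' \otimes_{\kk'} \h$, and let $\mf{a}$ be a nonzero ideal of $\h''$. Then
    $$\Kdim U(\h''/\mf{a}) < \Kdim U(\h'') \leq \Kdim U(\h).$$
    The first inequality holds because a proper quotient of a noetherian domain has smaller Krull dimension, and the second because $U(\h'')$ is a finitely generated $U(\h)$-module. By minimality, $\h''/\mf{a}$ is finite-dimensional.
\end{proof}

For the remainder of Section \ref{sec:just infinite}, we make the following assumption:
\begin{equation}\label{eq:H}\tag{H}
    \g \text{ is absolutely just infinite and } U(\g) \text{ is noetherian.}
\end{equation}
In particular, $\g$ has no nonzero finite-dimensional ideal, and so its centre is zero.

\subsection{The multiplication algebra}

\begin{ntt}
    We let $J \subseteq U$ be the annihilator of the adjoint module, and we view $A = U/J$ as a subalgebra of $\End(\g)$.
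\end{ntt}

If all but one of the variables of a multilinear Lie polynomial are given values in $\g$, then the resulting linear function of the remaining variable belongs to $A$. This is how the next lemma will be applied.

\begin{lem}\label{lem:finite rank}
    No nonzero element of $A$ has finite rank. In particular, no nonzero element of $\g$ centralises a subspace of finite codimension.
\end{lem}
\begin{proof}
    The elements of finite rank form a two-sided ideal $I$ of $A$. Since $A$ is right noetherian, we can write $I = a_1A + \ldots + a_sA$. Then $I\g = a_1\g + \ldots + a_s\g$ is a finite-dimensional ideal of $\g$, so it is zero. The second statement follows because $\g$ has trivial centre.
\end{proof}

The proof of the following result adapts two ideas of Mathieu \cite{Mathieu}: the finite closure of an ideal is stable under derivations, and central elements of PI algebras give abelian subalgebras.

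\begin{prop}\label{prop:ideals meet g}
    Let $K$ be any field extension of $\kk$. If $\mf{a}$ is a nonzero ideal of $\g_K$, then $\mf{a} \cap \g \neq 0$.
\end{prop}
\begin{proof}
    Any element of $\mf{a}$ is defined over a finitely generated extension of $\kk$, so we may assume that $K$ is finitely generated. Then Lemma \ref{lem:standard} applies to $\g_K$.

    We first show that $\mf{a}$ has finite codimension over $K$. Let $\mf{b}$ be maximal among the ideals of $\g_K$ which contain $\mf{a}$ with $\dim_K \mf{b}/\mf{a} < \infty$. Let $\del \in \Der_\kk(K)$ act on $\g_K$ through the first factor. The induced map $\mf{b} \to \g_K/\mf{b}$ is a $K$-linear homomorphism of $\g_K$-modules which vanishes on $[\mf{b},\mf{b}]$. Its image is therefore an ideal of $\g_K/\mf{b}$ of finite dimension over $K$, and is zero by the maximality of $\mf{b}$. Thus $\mf{b}$ is stable under $\Der_\kk(K)$.

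    The field of constants of $\Der_\kk(K)$ is the algebraic closure $\kk'$ of $\kk$ in $K$, which is finite over $\kk$. Fix a basis of $\g$. The space $\mf{b}$ is spanned by its nonzero elements of minimal support, each of which can be scaled to have a coefficient equal to $1$. Applying $\del$ to such an element decreases its support, and so gives zero. Hence $\mf{b}$ is spanned by $\mf{b} \cap \g_{\kk'}$. This is a nonzero ideal of $\g_{\kk'}$, so it has finite codimension. It follows that $\mf{b}$ and $\mf{a}$ have finite codimension over $K$.

    Suppose now that $\mf{a} \cap \g = 0$. Then the $U$-module $\g$ embeds in $\g_K/\mf{a}$, so $A$ is a quotient of a subring of a matrix algebra over $K$. In particular, $A$ is a PI ring. It is also prime: if $I$ and $I'$ are nonzero ideals of $A$, then $I'\g$ has finite codimension in $\g$, so $II'\g \neq 0$ by Lemma \ref{lem:finite rank}.

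    Let $Z$ be the centre of $A$, and let $y \in \g \setminus \{0\}$. The kernel of a nonzero element of $Z$ is an ideal of $\g$ of infinite codimension, by Lemma \ref{lem:finite rank}, so it is zero. Hence $z \mapsto zy$ is injective on $Z$. Its image is an abelian subalgebra, since $[zy,z'y] = zz'[y,y] = 0$. Therefore $Z$ is a finite-dimensional domain, and so a field. By Posner's theorem \cite[Theorem 13.6.5]{McConnellRobson}, a prime PI ring whose centre is a field is finite-dimensional over that field. Thus $Ay$ is a nonzero finite-dimensional ideal of $\g$, a contradiction.
\end{proof}

\begin{cor}\label{cor:scalars}
    Let $\mf{n}$ be a nonzero ideal of $\g$. Every homomorphism of $\g$-modules $\varphi \colon \mf{n} \to \g$ is multiplication by an element of $\kk$.
\end{cor}
\begin{proof}
    The image of $\varphi - t \colon \mf{n}_{\kk(t)} \to \g_{\kk(t)}$ is a nonzero ideal, so it contains a nonzero $z \in \g$ by Proposition \ref{prop:ideals meet g}. Clearing denominators, we have
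    $$(\varphi - t)y(t) = p(t)z$$
    for some $y(t) \in \kk[t] \otimes \mf{n}$ and some nonzero $p \in \kk[t]$, which we choose of least degree. Comparing degrees in $t$ shows that $p$ is not constant. Let $\alpha$ be a root of $p$ in a finite extension $\kk'$. Then $y(\alpha) \neq 0$, as otherwise we could cancel the minimal polynomial of $\alpha$.

    Hence the kernel of $\varphi - \alpha$ on $\mf{n}_{\kk'}$ is a nonzero ideal of $\g_{\kk'}$. By Proposition \ref{prop:ideals meet g}, it contains a nonzero element of $\mf{n}$, which forces $\alpha \in \kk$. So $\varphi - \alpha \colon \mf{n} \to \g$ has a kernel of finite codimension. Its image is a finite-dimensional ideal of $\g$, and is therefore zero.
\end{proof}

\subsection{Poisson ideals}

The adjoint action extends to an action of $\g$ on $S(\g)$ by derivations, and the \emph{Poisson ideals} of $S(\g)$ are the ideals which are stable under this action. The following dichotomy is our means of constructing the fields of Section \ref{sec:fields}. The computations with radical differential ideals in its proof are classical \cite[Chapter I]{Kaplansky}.

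\begin{prop}\label{prop:dichotomy}
    Let $\mf{a}$ be a Poisson ideal of $S(\g)$. Then one of the following holds.
    \begin{enumerate}
        \item There is a nonzero ideal $\mf{n}$ of $\g$ such that $S^n(\mf{n}) \subseteq \mf{a}$ for all large $n$.
        \item There is a prime Poisson ideal $\mf{q} \supseteq \mf{a}$ such that $\mf{q} \cap \g = 0$.
    \end{enumerate}
\end{prop}
\begin{proof}
    If $\delta$ is a derivation of $S(\g)$ which preserves $\mf{a}$, and $e \geq 1$, then
    \begin{equation}\label{eq:Ritt}
        v^e \in \mf{a} \implies (\delta v)^{2e - 1} \in \mf{a}.
    \end{equation}
    Indeed, $v^{e-1}\delta v \in \mf{a}$, and by repeatedly applying $\delta$ and multiplying by $\delta v$ we get $v^{e-i}(\delta v)^{2i-1} \in \mf{a}$ for $1 \leq i \leq e$. In particular, $\sqrt{\mf{a}}$ is a Poisson ideal, so $\mf{n} = \sqrt{\mf{a}} \cap \g$ is an ideal of $\g$.

    \smallskip
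    \noindent \textbf{Case 1:} $\mf{n} \neq 0$.

    Let $v_1,\ldots,v_d$ generate $\mf{n}$ as a Lie algebra, and choose $e \geq 1$ such that $v_i^e \in \mf{a}$ for all $i$. Since $\mf{n}$ is spanned by left-normed commutators in the $v_i$, every $y \in \mf{n}$ has the form
    $$y = \sum_{i = 1}^d \alpha_i v_i + \sum_{i = 1}^d [z_i,v_i], \quad \text{where } \alpha_i \in \kk \text{ and } z_i \in \mf{n}.$$
    By \eqref{eq:Ritt} with $\delta = \ad z_i$, the $(2e)$-th power of each of these $2d$ summands lies in $\mf{a}$. Thus $y^n \in \mf{a}$ for all $n \geq 4de$, a bound which does not depend on $y$. As $S^n(\mf{n})$ is spanned by $n$-th powers, (1) holds.

    \smallskip
    \noindent \textbf{Case 2:} $\mf{n} = 0$.

    By Zorn's lemma, there is an ideal $\mf{q}$ which is maximal among the radical Poisson ideals that contain $\mf{a}$ and meet $\g$ trivially. We claim that $\mf{q}$ is prime.

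    For any $f \in S(\g)$, the ideal $(\mf{q} : f) = \{p \mid pf \in \mf{q}\}$ is radical. It is also Poisson: if $pf \in \mf{q}$ and $\delta \in \ad \g$, then multiplying $\delta(pf) \in \mf{q}$ by $\delta(p)f$ shows that $(\delta(p)f)^2 \in \mf{q}$. Suppose that $fh \in \mf{q}$ with $f,h \notin \mf{q}$, and put
    $$\mf{q}_1 = (\mf{q} : f), \qquad \mf{q}_2 = \bigcap_{p \in \mf{q}_1} (\mf{q} : p).$$
    These radical Poisson ideals strictly contain $\mf{q}$, as $h \in \mf{q}_1$ and $f \in \mf{q}_2$. So each of them meets $\g$ in a nonzero ideal, which has finite codimension. But $\mf{q}_1 \cap \mf{q}_2 = \mf{q}$ because $\mf{q}$ is radical, and this contradicts $\mf{q} \cap \g = 0$. Hence (2) holds.
\end{proof}

\begin{rem}\label{rem:field}
    In case (2), the Lie algebra $\g$ acts by derivations on the field of fractions $K$ of $S(\g)/\mf{q}$, and the natural map $\chi \colon \g \to K$ is an injective homomorphism of $\g$-modules. For the Witt algebra, the prime Poisson ideals are studied in detail by Petukhov and Sierra \cite{PetukhovSierra}.
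\end{rem}

\section{Lie algebras with a polynomial identity}\label{sec:PI}

This section contains the proof of our main result.

\begin{thm}\label{thm:main}
    Let $\g$ be a Lie algebra over $\kk$ which satisfies a polynomial identity. Then $U(\g)$ is noetherian if and only if $\g$ is finite-dimensional.
\end{thm}

The proof has three steps. We first recall that a PI Lie algebra has few multilinear operations. We deduce that there are tensors in $\g \otimes \g$ which behave as if they vanished to any given order on a diagonal. Finally, we use these tensors twice: once to rule out case (1) of Proposition \ref{prop:dichotomy} for $\gr J$, and once to produce an element $\eta$ which contradicts Theorem \ref{thm:fields}.

\subsection{Counting multilinear operations}

\begin{ntt}
    For a finite nonempty set $S \subseteq \NN$, let $P(S)$ be the space of maps $\g^S \to \g$ given by multilinear Lie polynomials in the variables $x_i$ for $i \in S$. Its dimension depends only on $n = |S|$, and is denoted by $c_n$.
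\end{ntt}

A free Lie algebra of infinite rank has $c_n = (n-1)!$. The following estimate is due to Grishkov \cite{Grishkov} and Razmyslov \cite{Razmyslov}. We include the standard argument for completeness.

\begin{prop}\label{prop:codimension}
    If $\g$ is PI, then $(c_n/n!)^{1/n} \to 0$ as $n \to \infty$.
\end{prop}
\begin{proof}
    We may assume that $\g \neq 0$. After linearising an identity and relabelling its variables, we find $d \geq 1$ and $\alpha_\sigma \in \kk$ such that $\g$ satisfies
    \begin{equation}\label{eq:identity}
        y_1 \cdots y_d \cdot z = \sum_{\sigma \in S_d \setminus \{1\}} \alpha_\sigma \, y_{\sigma(1)} \cdots y_{\sigma(d)} \cdot z.
    \end{equation}
    The space $P(\{0,\ldots,n\})$ is spanned by the maps $w \cdot x_0$, where $w$ runs over the words in which each of the letters $x_1 < \ldots < x_n$ appears once. We order these words lexicographically. Call a nonempty word \emph{regular} if its first letter is its largest. Call $w$ \emph{$d$-decomposable} if $w = p\,w_1 \cdots w_d\,q$, where the $w_i$ are regular and their first letters are decreasing.

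    If $w_i$ is regular, then the left-normed commutator of its letters is equal to $w_i$ plus a combination of smaller words. Substituting these commutators for the $y_i$ in \eqref{eq:identity}, we see that if $w$ is $d$-decomposable, then $w \cdot x_0$ is a combination of maps $w' \cdot x_0$ with $w' < w$. Therefore $c_{n+1} \leq e_d(n)$, where $e_d(n)$ is the number of words on $n$ letters, as above, which are not $d$-decomposable.

    It remains to show that $E_d(z) = \sum_{n \geq 0} e_d(n)z^n/n!$ is an entire function. We have $E_1 = 1$, so let $d \geq 2$. Every word is uniquely a product of regular words with increasing first letters, and is determined by the set of these factors. If the word is not $d$-decomposable, then removing the first letter of any factor leaves a word which is not $(d-1)$-decomposable. By the exponential formula, the coefficients of $E_d$ are bounded by those of $\exp\left(\int_0^z E_{d-1}\right)$. The result follows by induction on $d$.
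\end{proof}

\subsection{The subspaces $R_N$}

\begin{dfn}
    Let $\beta \colon \g \otimes \g \to \g$ be the Lie bracket, and for $u \in U$ let $1 \otimes u$ be the operator $a \otimes b \mapsto a \otimes (u \cdot b)$. For $N \in \NN$, define
    $$R_N = \{\rho \in \g \otimes \g \mid \beta((1 \otimes u)\rho) = 0 \text{ for all } u \in U_N\}.$$
\end{dfn}

These subspaces form a descending chain, and $(1 \otimes U_j)R_N \subseteq R_{N-j}$ for $j \leq N$.

\begin{ex}
    Identify $\W \otimes \W$ with $\kk[t_1,t_2]$. Then $R_N$ contains every multiple of $(t_1 - t_2)^{N+2}$. Tensors which vanish on the diagonal are also behind the quadratic elements of $U(\W)$ used in \cite[Section 5]{Buzaglo}, which come from factorisations $f_1f_2 = g_1g_2$.
\end{ex}

We show that, under \eqref{eq:H}, the chain has zero intersection, whereas an identity prevents any of its terms from being zero. The first proof is the usual minimal length argument from the theory of generalised identities.

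\begin{lem}\label{lem:intersection}
    If $\g$ satisfies \eqref{eq:H}, then $\bigcap_N R_N = 0$.
\end{lem}
\begin{proof}
    The intersection is stable under $1 \otimes U$. Suppose that it contains a nonzero element $\rho = \sum_{i = 1}^r a_i \otimes b_i$, and choose $\rho$ with $r$ minimal. Then the $a_i$ are linearly independent, and so are the $b_i$. If $u \cdot b_1 = 0$, then $(1 \otimes u)\rho = 0$ by minimality, so $u \cdot b_i = 0$ for all $i$. Thus $u \cdot b_1 \mapsto u \cdot b_i$ is a well-defined homomorphism from the ideal $U \cdot b_1$ to $\g$. By Corollary \ref{cor:scalars}, we have $b_i \in \kk b_1$, so $r = 1$. But then $a_1$ centralises the nonzero ideal $U \cdot b_1$, contrary to Lemma \ref{lem:finite rank}.
\end{proof}

\begin{prop}\label{prop:R nonzero}
    If $\g$ is PI and satisfies \eqref{eq:H}, then $R_N \neq 0$ for all $N \in \NN$.
\end{prop}
\begin{proof}
    For $n \geq 2$, consider the external direct sum
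    $$T_n = \bigoplus_S P(S) \otimes P(\{1,\ldots,n\} \setminus S),$$
    where $S$ runs over the nonempty proper subsets of $\{1,\ldots,n\}$. Each $\tau \in T_n$ defines a multilinear map $\g^n \to \g \otimes \g$. We claim that this map is nonzero when $\tau \neq 0$.

    Suppose not, and choose a counterexample $\tau = \sum \tau_S$ with as few nonzero components as possible. A single nonzero component defines a nonzero map, because its two tensor factors involve disjoint sets of variables. So there are at least two nonzero components, and we can choose an index $i$ which belongs to some, but not all, of the sets $S$ with $\tau_S \neq 0$. Write $\tau = \tau' + \tau''$, where $\tau'$ is the sum of the components with $i \in S$.

    Give arbitrary values to the variables other than $x_i$. As a function of $x_i$, the map $\tau''$ takes values in $V \otimes \g$ for some finite-dimensional $V \subseteq \g$, while
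    $$\tau'(x_i) = \sum_\ell \alpha_\ell(x_i) \otimes w_\ell$$
    for some $\alpha_\ell \in A$ and some linearly independent $w_\ell \in \g$. Since $\tau'(x_i) = -\tau''(x_i)$, each $\alpha_\ell$ has image in $V$, and so vanishes by Lemma \ref{lem:finite rank}. Hence $\tau'$ defines the zero map. This contradicts the choice of $\tau$ and proves the claim.

    Next, define a linear map
    $$T_n \to \bigoplus_{j = 0}^N P(\{1,\ldots,n+j\}), \quad \tau \mapsto \Bigl(\beta\bigl((1 \otimes x_{n+1} \cdots x_{n+j})\,\tau(x_1,\ldots,x_n)\bigr)\Bigr)_{0 \leq j \leq N}.$$
    If $\tau$ is in the kernel, then all the values of $\tau$ lie in $R_N$. Assume, for a contradiction, that $R_N = 0$. By the claim, the above map is injective for every $n$. Taking $n = 2m$ and keeping only the sets $S$ of size $m$, we obtain
    $$\binom{2m}{m}c_m^2 \leq \sum_{j = 0}^N c_{2m+j}.$$
    In terms of $\gamma_n = c_n/n!$, this gives
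    \begin{equation}\label{eq:doubling}
        \gamma_m^2 \leq (N+1)(2m+N)^N \max_{0 \leq j \leq N} \gamma_{2m+j} \quad \text{for all } m \geq 1.
    \end{equation}

    Let $m_0 = 1$, so that $\gamma_{m_0} = 1$. Given $m_i$, let $m_{i+1} = 2m_i + j$, where $j$ attains the maximum in \eqref{eq:doubling} for $m = m_i$. By induction, $\gamma_{m_i} > 0$ and $2^i \leq m_i \leq (N+1)2^i - N$. So there is a constant $C \geq 0$ such that
    $$\log \gamma_{m_{i+1}} \geq 2\log \gamma_{m_i} - C(i+1) \quad \text{for all } i \geq 0.$$
    Dividing by $2^{i+1}$ and summing, we get $2^{-i}\log \gamma_{m_i} \geq -2C$. Therefore $\gamma_{m_i}^{1/m_i} \geq e^{-2C}$ for all $i$, which contradicts Proposition \ref{prop:codimension}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    If $\g$ is finite-dimensional, then $S(\g)$ is noetherian, and hence so is $U(\g)$.

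    Suppose that $\g$ is an infinite-dimensional PI Lie algebra and that $U(\g)$ is noetherian. A multilinear identity is inherited by scalar extensions and by quotients. By Lemma \ref{lem:reduction}, we may therefore assume that $\g$ satisfies \eqref{eq:H}, after replacing $\kk$ by a finite extension. Consider the Poisson ideal
    $$\mf{a} = \gr J = \bigoplus_n \bigl((J \cap U_n) + U_{n-1}\bigr)/U_{n-1} \subseteq S(\g).$$

    \smallskip
    \noindent \textbf{Step 1:} case (1) of Proposition \ref{prop:dichotomy} does not hold for $\mf{a}$.

    Suppose that $S^n(\mf{n}) \subseteq \mf{a}$ for all $n \geq n_0$, where $\mf{n}$ is a nonzero ideal of $\g$. By Proposition \ref{prop:R nonzero} and Lemma \ref{lem:intersection}, there exist $n > n_0$ and $\rho \in R_{n-1} \setminus R_n$. Then
    $$\sigma(x_1,\ldots,x_n) = \beta\bigl((1 \otimes x_1 \cdots x_n)\rho\bigr)$$
    is a nonzero multilinear map $\g^n \to \g$. If all the $x_i$ lie in $\mf{n}$, then $x_1 \cdots x_n \in J + U_{n-1}$, and so $\sigma(x_1,\ldots,x_n) = 0$.

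    As a function of any one of its variables, $\sigma$ is given by an element of $A$. By Lemma \ref{lem:finite rank}, an element of $A$ which vanishes on $\mf{n}$ vanishes on $\g$. Applying this to one variable at a time, we conclude that $\sigma = 0$, a contradiction.

    \smallskip
    \noindent \textbf{Step 2:} construction of $K$ and $\chi$.

    By Step 1 and Proposition \ref{prop:dichotomy}, there is a prime Poisson ideal $\mf{q} \supseteq \mf{a}$ with $\mf{q} \cap \g = 0$. Let $K$ and $\chi \colon \g \hookrightarrow K$ be as in Remark \ref{rem:field}, and let $F_j$ be as in Definition \ref{dfn:F}. Since $\chi$ is injective on $\g$, we have $F_\infty \cap \g = 0$. Thus $F_\infty = 0$, by Proposition \ref{prop:ideals meet g}.

    If $\sum a_i \otimes b_i \in R_1$, then $\sum [a_i,[b_i,x]] = 0$ for all $x \in \g$. In other words, $\sum a_ib_i \in J \cap U_2$. The image of this element in $S^2(\g)$ lies in $\mf{a} \subseteq \mf{q}$, so
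    \begin{equation}\label{eq:quadric}
        \sum_i \chi(a_i)\chi(b_i) = 0 \quad \text{whenever } \sum_i a_i \otimes b_i \in R_1.
    \end{equation}

    \smallskip
    \noindent \textbf{Step 3:} the contradiction.

    By Proposition \ref{prop:R nonzero}, there is a nonzero $\rho = \sum a_i \otimes b_i \in R_4$, and we may take the $a_i$ to be linearly independent. Define
    $$\eta = \sum_i \chi(a_i) \otimes b_i \in \g_K.$$
    If $u \in U_3$, then $(1 \otimes u)\rho \in R_1$, so \eqref{eq:quadric} gives
    $$\chi(u \cdot \eta) = \sum_i \chi(a_i)\chi(u \cdot b_i) = 0.$$
    Hence $\eta \in F_3$. Since $F_\infty = 0$, Theorem \ref{thm:fields} provides a subspace $V$ of finite codimension in $\g$ such that $[V,\eta] = 0$. The elements $\chi(a_i)$ are linearly independent over $\kk$, so $[V,b_i] = 0$ for all $i$. Lemma \ref{lem:finite rank} now shows that every $b_i$ is zero, which contradicts $\rho \neq 0$.
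\end{proof}

Combining Theorem \ref{thm:main} with Lemma \ref{lem:standard} gives a statement about arbitrary Lie algebras.

\begin{cor}
    If some quotient of a subalgebra of $\g$ is infinite-dimensional and satisfies a polynomial identity, then $U(\g)$ is not noetherian. \qed
\end{cor}

\begin{rem}
    We recall why Theorem \ref{thm:main} applies to vector fields. Let $\del_1,\ldots,\del_r$ be commuting derivations of a commutative $\kk$-algebra $O$, and let $\g = O\del_1 + \ldots + O\del_r$. The value of a multilinear Lie polynomial at the elements $x_\ell = \sum_i f_{\ell i}\del_i$, for $1 \leq \ell \leq n$, is a combination with fixed scalar coefficients of the expressions
    $$\del^{\mu_1}(f_{1 i_1}) \cdots \del^{\mu_n}(f_{n i_n})\,\del_j, \quad \text{where } |\mu_1| + \ldots + |\mu_n| = n - 1.$$
    Thus $c_n \leq r^{n+1}2^{nr+n}$. This is less than $(n-1)!$ for large $n$, so $\g$ is PI. One may take $O$ to be the function field of a variety or a ring of formal power series.
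\end{rem}

\section{Restrictions on a counterexample without an identity}\label{sec:general}

The identity entered the proof of Theorem \ref{thm:main} only through Proposition \ref{prop:R nonzero}, and we do not know how to obtain that result without it. In this section we show that, over a large enough field, much less is needed for a contradiction: any nonzero Poisson ideal in case (2) of Proposition \ref{prop:dichotomy} will do.

From now on, $\kk$ is uncountable and algebraically closed. In particular, every just infinite Lie algebra over $\kk$ is absolutely just infinite.

\begin{thm}\label{thm:general}
    Let $\g$ be a just infinite Lie algebra such that $U(\g)$ is noetherian. Then every nonzero Poisson ideal of $S(\g)$ contains $S^n(\mf{n})$ for some nonzero ideal $\mf{n}$ of $\g$ and all large $n$.
\end{thm}

The uncountability of $\kk$ is used only in the next lemma, which is a special case of a theorem of Bell \cite{Bell}.

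\begin{lem}\label{lem:base change}
    If $U(\g)$ is noetherian, then so is $K \otimes U(\g)$ for every field extension $K$ of $\kk$.
\end{lem}
\begin{proof}
    Since $\g$ is finitely generated, it has the form $\kk \otimes_{\kk_0} \g_0$ for a Lie algebra $\g_0$ over a countable subfield $\kk_0$. A failure of the ascending chain condition in $K \otimes_{\kk_0} U(\g_0)$ is witnessed by countably many elements, so it occurs in $K_0 \otimes_{\kk_0} U(\g_0)$ for some countable field $K_0 \supseteq \kk_0$. But $K_0$ embeds in $\kk$ over $\kk_0$, and extending scalars along this embedding shows that $U(\g)$ is not noetherian.
\end{proof}

We also need a slightly stronger form of Proposition \ref{prop:ideals meet g}.

\begin{lem}\label{lem:normalised}
    Suppose that $\g$ satisfies \eqref{eq:H}. Let $\mf{n}$ be a nonzero ideal of $\g$, and let $\mf{c}$ be a nonzero $K$-subspace of $\g_K$ such that $[\mf{n},\mf{c}] \subseteq \mf{c}$. Then $\mf{c} \cap \g \neq 0$.
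\end{lem}
\begin{proof}
    We first recall from \cite{Mathieu} why $\mf{n}$ is just infinite. Let $\mf{a}$ be a nonzero ideal of $\mf{n}$, and let $\mf{b}$ be maximal among the ideals of $\mf{n}$ which contain $\mf{a}$ with $\dim \mf{b}/\mf{a} < \infty$. For $x \in \g$, the space $\mf{b} + [x,\mf{b}]$ is an ideal of $\mf{n}$ whose quotient by $\mf{b}$ is an image of $\mf{b}/[\mf{b},\mf{b}]$. By maximality, $\mf{b}$ is an ideal of $\g$. Hence $\mf{b}$ and $\mf{a}$ have finite codimension.

    Now $\mf{c} \cap \mf{n}_K$ is an ideal of $\mf{n}_K$. It contains $[\mf{n},\mf{c}]$, which is nonzero by Lemma \ref{lem:finite rank}. The result follows from Proposition \ref{prop:ideals meet g} applied to $\mf{n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
    By Proposition \ref{prop:dichotomy}, it suffices to show that there is no nonzero prime Poisson ideal $\mf{q}$ with $\mf{q} \cap \g = 0$. Suppose that $\mf{q}$ is such an ideal, and let $K$ and $\chi$ be as in Remark \ref{rem:field}. Let $\pi \colon \g_K \to \Der_\kk(K)$ be the $K$-linear extension of the action of $\g$ on $K$, and let $\mf{i} = \ker \pi$. Since $\chi$ is injective and $\g$ has trivial centre, we have $\mf{i} \cap \g = 0$.

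    On the other hand, $\mf{i} \neq 0$. To see this, let $f$ be a nonzero element of $\mf{q}$ of least degree, written as a polynomial in linearly independent elements $y_j \in \g$. Let $f_j \in K$ be the image of $\del f/\del y_j$. By minimality, $\xi = \sum f_j \otimes y_j$ is nonzero. For $y \in \g$, the element $\pi(\xi)(\chi(y)) = \sum f_j\chi([y_j,y])$ is the image in $K$ of $-(\ad y)(f) \in \mf{q}$, so it is zero. As $\chi(\g)$ generates $K$, we get $\xi \in \mf{i}$.

    For $x \in \g$, let $\nabla_x = \pi(x) \otimes 1 + 1 \otimes \ad x$. This is a derivation of the bracket of $\g_K$ which restricts to $\ad x$ on $\g$. Call a $K$-subspace of $\g_K$ \emph{stable} if it is preserved by every $\nabla_x$. The normaliser of a stable subspace is stable, and a stable subspace meets $\g$ in an ideal. Since $\pi(\nabla_x\xi) = [\pi(x),\pi(\xi)]$, the subspace $\mf{i}$ is stable. Taking $K$-linear combinations of the $\nabla_x$, we obtain
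    \begin{equation}\label{eq:stable}
        (\pi(\zeta) \otimes 1)\xi + [\zeta,\xi] \in \mf{i} \quad \text{for all } \zeta \in \g_K \text{ and } \xi \in \mf{i}.
    \end{equation}
    In particular, $\mf{i}$ is a $K$-subalgebra of $\g_K$. By Lemma \ref{lem:base change}, it has finitely many generators, and these involve only finitely many coefficients from $K$. If $\pi(\zeta)$ kills these coefficients, then $\zeta$ normalises $\mf{i}$, by \eqref{eq:stable}. Hence the normaliser $\h$ of $\mf{i}$ is a stable subalgebra of finite codimension over $K$.

    Define
    $$\h_1 = \{\xi \in \h \mid [\g_K,\xi] \subseteq \h\}, \qquad \h_2 = \{\xi \in \h_1 \mid [\g_K,\xi] \subseteq \h_1\}.$$
    These subspaces are stable. They are the kernels of the natural maps $\h \to \End_K(\g_K/\h)$ and $\h_1 \to \Hom_K(\g_K/\h,\h/\h_1)$, so they have finite codimension over $K$. Furthermore, $\h_1$ is an ideal of $\h$, and the Jacobi identity gives $[\h_1,\h_1] \subseteq \h_2$.

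    Let $\eta_1,\ldots,\eta_s$ generate the Lie algebra $\h_2$ over $K$, and choose a finite-dimensional $M \subseteq K$ such that $M \otimes \g$ contains them. Then $[\g,\eta_\ell] \subseteq \h_1 \cap (M \otimes \g)$, so by Proposition \ref{prop:obstruction} the image of $[\g,\eta_\ell]$ in $\h_1/\h_2$ is finite-dimensional over $\kk$. It follows that
    $$\mf{n} = \{x \in \g \mid [x,\h_2] \subseteq \h_2\}$$
    has finite codimension in $\g$. It is an ideal, since the normaliser of $\h_2$ is stable. By Lemma \ref{lem:normalised}, we have $\h_2 \cap \g \neq 0$. Thus $\h \cap \g$ is a nonzero ideal of $\g$ which normalises $\mf{i}$. A second application of Lemma \ref{lem:normalised} gives $\mf{i} \cap \g \neq 0$, a contradiction.
\end{proof}

We finish by spelling out the case of simple Lie algebras.

\begin{cor}
    Let $\g$ be an infinite-dimensional simple Lie algebra such that $U(\g)$ is noetherian. Then every nonzero Poisson ideal of $S(\g)$ contains a power of the augmentation ideal. Moreover, for every nonzero two-sided ideal $I$ of $U(\g)$, there exists $n \in \NN$ such that $U(\g) = U_n + I$.
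\end{cor}
\begin{proof}
    The first statement is Theorem \ref{thm:general} with $\mf{n} = \g$. For the second, apply the first to $\gr I$.
\end{proof}

\end{document}
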